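# Dynamics of a Massive Piston in an Ideal Gas: the Sharp Time of Onset of Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a cube of side $L$ containing about $L^3$ noninteracting particles and divided by a piston of mass $M$. The gas is initially uniform, with a smooth even velocity density that vanishes at small and at large speeds. We assume $L^2(\log L)^{a_0}\le M\le L^{3-\kappa}$, where $a_0$ is an absolute constant and $\kappa>0$. We prove that the piston starts to move on the macroscopic scale within a time of order $L\log L$ if and only if the linearized hydrodynamic equations have a growing mode. If the growth rate is $\lambda$ and the leading modes are simple, the onset time is $\frac{3}{2\lambda}L\log L$ up to a random error of order $L$. We also show that, for $1\le M\le L^3$, the gap in the velocity distribution persists near the walls until times of order $L^4$.

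## 1. Introduction

A heavy piston between two ideal gases is one of the simplest mechanical systems in which microscopic noise can produce macroscopic motion. Hydrodynamic equations for it were proposed by Lebowitz, Piasecki and Sinai [LPS]. Chernov, Lebowitz and Sinai [CLS1, CLS2] derived them for $M\sim L^2$, on a time interval in which each particle hits the piston at most twice. For a uniform gas with an even velocity distribution, the equations predict that the piston never moves.

Chernov and Lebowitz [CL] simulated such a gas with a double-peaked distribution. They found that the piston does start to oscillate, after a time that appeared to grow like $L\log L$. Caglioti, Chernov and Lebowitz [CCL] derived the equation for the growing modes of the hydrodynamic equations. They conjectured that these modes cause the oscillations, and that the mechanical system stays quiet much longer when there are none. A proof has to follow the particles through a number of recollisions that diverges with $L$.

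Logarithmic instability times also occur in Vlasov systems. They were discussed heuristically in [JBM] and proved for suitably prepared configurations in [HN]. Here the configuration is typical, and the interaction consists of hard collisions.

Our main conclusions are that 1) the linear criterion decides, for every smooth density in our class, whether the instability occurs at times of order $L\log L$, and 2) when it does, the onset time is determined up to a bounded number of crossings of the box. The dynamics is the exact mechanical one. The setting differs from the simulations of [CL] in three ways:

- the piston is heavier by at least a power of $\log L$;
- the density is smooth;
- the piston's initial state is randomized by a tiny amount.

We do not prove the $L\log L$ law for $M=2L^2$ or for the discontinuous density of [CL].

The proof compares the piston with a smooth trajectory drawn from a finite family. Such families were used in [CLS2], following [KT]. Liouville's theorem shows that the gas stays close to a Poisson process transported along that trajectory, in the spirit of Yau's relative entropy method [Y]. The final bootstrap is of the kind used by Guo and Strauss [GS]. The new step is Lemma 4. It shows that the fast fluctuations of the piston are not amplified by recollisions, even after the unstable mode has become macroscopic.

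## 2. Description of the model

We divide lengths and times by $L$ and put $N=L^3$. The gas particles have unit mass and move in $[0,1]$. Initially they form a Poisson process with intensity $Np(v)\,dy\,dv$. The function $p\ge0$ is even and bounded, has positive integral, and vanishes unless $0<v_{\min}\le|v|\le v_{\max}$. Except in Theorem 2 we also assume

$$p\in C^\infty\quad\text{and}\quad p^{1/10}\ \text{is Lipschitz}.\tag{P}$$

For example, $p$ can be the tenth power of any smooth nonnegative even function with such a support.

The piston has position $\frac12+Z$ and velocity $W$. The pair $(Z(0),W(0))$ is uniform in $[-L^{-4},L^{-4}]^2$ and independent of the gas. The system is a billiard in a polyhedron [CL]. Its flow is therefore defined almost everywhere and preserves Lebesgue measure [CFS].

Let $\sigma=1$ denote the left chamber and $\sigma=-1$ the right one. Their lengths are $\ell_\sigma=\frac12+\sigma Z$. A particle of speed $u$ hits the piston with relative speed $r=u-\sigma W$ and leaves with speed $(1-\varepsilon)r-\sigma W$, where $\varepsilon=2/(M+1)$. The piston velocity changes by $\varepsilon\sigma r$. Thus

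$$\mu\,dW=\frac1N\sum_{\text{collisions}}\sigma r,\qquad \mu=\frac1{\varepsilon N}.\tag{2.1}$$

Between two collisions with the piston, a particle is described by its *flight* $\omega=(\sigma,s,u)$. Here $s$ is the time at which it meets the end wall and $u$ is its speed. Lebesgue measure becomes $d\omega=u\,ds\,du$. The flights present at time $t$ fill the domain $\Omega_t=\{u|t-s|<\ell_\sigma(t)\}$. To a collision at time $t$ with relative speed $r$ we associate the flights

$$\omega^\mp=\Big(\sigma,\ t\mp\frac{\ell_\sigma}{r\pm\sigma W},\ r\pm\sigma W\Big).$$

The incoming flight is $\omega^-$. The outgoing flight $\omega^+_\varepsilon$ is $\omega^+$ with $r$ replaced by $(1-\varepsilon)r$.

Let $J_k$ be the neighborhood of $[v_{\min},v_{\max}]$ of radius $kv_{\min}/10$, and write $\langle\psi\rangle=\sum_\sigma\int_{J_2}\psi\,r\,dr$. Suppose that $|Z|$ and $|W|$ are small and all particle speeds lie in $J_1$. Let $g$ be a Lipschitz function of flights supported in $\{u\in J_1\}$. Differentiating the limits of integration gives

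$$\frac d{dt}\int_{\Omega_t}g\,d\omega=\langle g(\omega^+)-g(\omega^-)\rangle.\tag{2.2}$$

Let $\psi$ be a function of $t,\sigma,r$ and of the piston's state just before time $t$. For a function $\Phi$ of flights and such a $\psi$, define

$$\zeta^g(\Phi)=\frac1N\sum_i\Phi(\omega_i(0))-\int_{\Omega_0}g\Phi,\qquad
\mathcal M^g_t(\psi)=\frac1N\sum_{\text{collisions in }(0,t]}\psi-\int_0^t\langle\psi\,g(\omega^-)\rangle.$$

Suppose $\Phi$ vanishes on $\Omega_t$. Add up the jumps of $\frac1N\sum_i\Phi(\omega_i)$, subtract (2.2) for $g\Phi$, and rescale $r$ in the integral containing $\omega_\varepsilon^+$. For any function $\varphi$ of time this gives

$$\mathcal M_t^g(\sigma r\varphi)=\zeta^g(\Phi)+\mathcal M_t^g(\psi)+\int_0^t\big\langle\big(g(\omega^-)-g(\omega^+)+O(\varepsilon)\big)\Phi(\omega^+)\big\rangle,\tag{2.3}$$

where $\psi=\Phi(\omega^+_\varepsilon)-\Phi(\omega^-)+\sigma r\varphi$.

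## 3. Main results

The growing modes found in [CCL, Eq. (4.9)] correspond to the zeros in $\operatorname{Re}z>0$ of

$$D(z)=-\int_0^\infty v^2p'(v)\coth\frac z{2v}\,dv.\tag{3.1}$$

Let $\lambda$ be the largest real part of such a zero, and put $\lambda=0$ if there is none. If $\lambda>0$, let $m$ be the largest multiplicity of a zero on $\operatorname{Re}z=\lambda$. Following [CL], define the onset time

$$\tau_c=\inf\{t:\ |W(t)|\ge W_c\}.$$

In microscopic units this time is $L\tau_c$. We write $O_P(1)$ for a family of random variables that is bounded in probability as $L\to\infty$.

**Theorem 1.** *There is an absolute constant $a_0$ with the following property. Let $p$ satisfy* (P)*, let $\kappa>0$, and let $L^2(\log L)^{a_0}\le M\le L^{3-\kappa}$.*

*(a) If $\lambda>0$, there is $W_0>0$ such that for every $W_c\in(0,W_0)$,*

$$\tau_c=\frac{3}{2\lambda}\log L-\frac{m-1}{\lambda}\log\log L+O_P(1).$$

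*(b) If $\lambda=0$, then $\tau_c/\log L\to\infty$ in probability for every $W_c>0$.*

*Both statements remain true if $|W|$ is replaced by the displacement $|Z|$ in the definition of $\tau_c$.*

Both cases occur; see Section 8. The second theorem does not require (P), and it covers the density and the mass simulated in [CL].

**Theorem 2.** *Let $1\le M\le L^3$. There is $c>0$ such that, with probability tending to one, the following holds for all $t\in[1,L^3]$: no particle within distance $c$ of an end wall has speed less than $c/t$.*

## 4. Linearized dynamics

Functions of time are extended by zero to $t<0$, and a hat denotes the Laplace transform. Put $p_1=\int_0^\infty vp\,dv$ and define a kernel $K$ by

$$(K*\varphi)(t)=\frac1{p_1}\sum_{k\ge1}\int_0^\infty r^2p'(r)\varphi(t-k/r)\,dr,\qquad K(t)=\frac1{p_1t}\sum_{k\ge1}\frac{k^3}{t^3}\,p'\Big(\frac kt\Big).$$

The kernel vanishes near $0$ and is bounded together with all its derivatives. Since $2p_1=-\int_0^\infty v^2p'$, we have $1-\hat K=D/(2p_1)$.

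Fix a smooth probability density $\chi$ supported in $(\theta/2,\theta)$, where $\theta$ is small. Suppose the piston were held at $1/2$. Let $t_i\in(0,1/u_i)$ be the time at which particle $i$ would first hit it, and let $\sigma_i$ be that particle's side. Define

$$\xi(t)=\frac1{4p_1N}\sum_i\sigma_iu_i\sum_{k\ge0}\chi(t-t_i-k/u_i),\qquad U_0=\xi+K*U_0.$$

The solution $U_0$ is the linear prediction for the averaged piston velocity $U=\chi*W$.

**Lemma 1.** *Let $\beta>\lambda$.*

*(a) For small $\mu\ge0$, a solution of $\frac{\mu}{4p_1}\dot v+v=K*v+h$ with zero initial data satisfies*
$$e^{-\beta t}|v(t)|\le C\sup_{s\le t}e^{-\beta s}|h(s)|,$$
*with $C$ independent of $\mu$.*

*(b) $|U_0|+|\dot U_0|\le G_0N^{-1/2}e^{\beta t}$, with $G_0=O_P(1)$.*

*(c) Let $\lambda>0$ and let $\theta$ be small. There is a random $G$ with $\log G=O_P(1)$ for which the following holds. Put $a(t)=GN^{-1/2}(1+t)^{m-1}e^{\lambda t}$. Then with probability tending to one,*

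$$|U_0(t)|\le C_1a(t)+L^{-1}\quad(t\ge0),\qquad \sup_{[t-1,t]}|U_0|\ge c_1a(t)\quad\Big(t\ge\frac{\log L}{4\lambda}\Big),$$

*where $c_1,C_1>0$ are constants.*

*Proof.* In each half-plane $\operatorname{Re}z\ge c>0$, the function $\hat K$ decays faster than any power. So $D$ has finitely many zeros there. The resolvent $R$, defined by $\hat R=\hat K/(1-\hat K)$, can be estimated by shifting the inversion contour. This gives $R\in L^1(e^{-\beta t}dt)$. If $\lambda>0$, it also gives

$$R(t)=\sum_{\operatorname{Re}z=\lambda}P_z(t)e^{zt}+O(e^{\lambda't}),\qquad 0<\lambda'<\lambda,$$

where the degree of the polynomial $P_z$ is the multiplicity of the zero $z$ minus one.

(a) Inverting $1+\frac\mu{4p_1}\partial_t$ averages $h$ over the past and changes $K$ by $O(\mu)$ uniformly. A Neumann series in $L^1(e^{-\beta t}dt)$ gives the claim.

(b) By the symmetry between the two sides, $\xi$ has mean zero. The variances of $\xi(t)$, $\dot\xi(t)$ and $\ddot\xi(t)$ are $O(1/N)$ uniformly in $t$. Sobolev's inequality on unit intervals gives

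$$|\xi|+|\dot\xi|\le O_P(1)\,N^{-1/2}(1+t)\quad\text{for all }t.$$

Now use $U_0=\xi+R*\xi$.

(c) Let $z_j$ be the zeros of multiplicity $m$ on $\operatorname{Re}z=\lambda$. The expansion of $R$ gives, with constants $c_j'\ne0$,

$$U_0(t)=(1+t)^{m-1}\sum_jc'_j\,\hat\xi(z_j)e^{z_jt}+O_P(1)\,N^{-1/2}(1+t)^{m-2}e^{\lambda t},$$

uniformly in $t$. Here

$$\hat\xi(z)=\frac{\hat\chi(z)}{4p_1N}\sum_i\frac{\sigma_iu_ie^{-zt_i}}{1-e^{-z/u_i}},$$

and $\hat\chi(z_j)\ne0$ for small $\theta$. By the central limit theorem, $\sqrt N\hat\xi(z_j)$ converges to a nonzero Gaussian variable. Take $G=\max_j\sqrt N|\hat\xi(z_j)|$.

For $t\le\log L/(4\lambda)$, the whole expression is below $1/L$ with probability tending to one. For larger $t$, the remainder is $o(a(t))$. The lower bound then follows from the linear independence of the functions $e^{z_jt}$ on a unit interval. ∎

## 5. Fluctuations around a smooth trajectory

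We may assume $\kappa\le1/10$. Fix $\beta>\lambda$ and put $\alpha=3\beta/5$. Let $T$ be a positive integer with

$$\beta T\le\tfrac12(3+\kappa)\log L.\tag{5.1}$$

Define the envelope $A(t)=\delta e^{\alpha(t-T)}$. By (5.1), $A(t)\ge\delta L^{-0.93}$ for $t\ge0$.

We choose $\theta$ small, then $\delta$ small, then $L$ large. Constants $c,C$ depend only on $p$ and $\beta$, while $C_\theta$ may also depend on $\theta$. The notation $x\lesssim y$ means $|x|\le C_\theta(\log L)^ny$, where $n$ is an absolute constant that does not depend on $a_0$. We put

$$\Lambda=(\log L)^{a_0/6},\qquad \eta=\Lambda^4/L,\qquad H=\Lambda^4L,$$

and take $a_0$ so large that $\Lambda$ dominates all these powers of $\log L$. The assumptions on $M$ give

$$\tfrac12\Lambda^2\eta\le\mu\le L^{-\kappa}.\tag{5.2}$$

### Guides

Let $\mathcal K$ be the set of $C^2$ functions $w$ that vanish outside $[1/L,T+1]$ and satisfy $|w|+|\dot w|+|\ddot w|\le A$. A *guide* is a wall moving along $\frac12+Z_w(t)$, where $Z_w=\int_0^tw$. We consider massless particles bouncing between the guide and the end walls, at times up to $T+10/v_{\min}$.

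Let $\mathcal T$ be the map from a flight to the next one. At a collision with the guide, both flights have measure $r\,dt\,dr$. Hence $\mathcal T$ preserves $d\omega$.

Suppose a particle reaches the guide at time $t_0=t$ with speed $u_0=u\in J_4$. Let $t_1>t_2>\cdots$ and $u_1,u_2,\dots$ be its earlier arrival times and speeds. Its original speed was

$$u_\infty=u+2\sigma\sum_{k\ge1}w(t_k)=u+O(A(t)).$$

Define the transported density $f=p(u_\infty)$, regarded as a function of the flight and set to zero for $u\notin J_4$. It is supported in $\{u\in J_1\}$ and satisfies $f\circ\mathcal T=f$. It equals $p$ on $\Omega_0$.

Write $f^{\rm in}(t,u)$ and $f^{\rm out}(t,u)$ for the values of $f$ on the flights reaching and leaving the guide at time $t$ with speed $u$. Finally, define $\bar W$ by

$$\mu\dot{\bar W}=F(t,\bar W),\qquad \bar W(0)=0,\qquad F(t,x)=\sum_\sigma\sigma\int(u-\sigma x)^2f^{\rm in}(t,u)\,du.$$

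**Lemma 2.** *(a) The derivatives of orders one and two of $(t_k,u_k)$ with respect to $(t,u)$ are at most $Ck^n$, with $n$ absolute. Moreover $|\partial_ut_k|\ge c$ for $k\ge1$. The same holds for the later collisions.*

*(b) The $C^2$ norm of $f$ and the Lipschitz constant of $f^{1/10}$ are at most $C$.*

*(c) For $|x|\le1$ we have $-5p_1\le\partial_xF\le-3p_1$. If $|w|+|\dot w|\le\gamma A$ on $[0,t]$ with $\gamma\le1$, then $|\bar W|+|\dot{\bar W}|+|\ddot{\bar W}|\le C\gamma A$ on $[0,t]$.*

*Proof.* (a) The collisions satisfy

$$u_k(t_k-t_{k+1})=1+\sigma Z_w(t_k)+\sigma Z_w(t_{k+1}),\qquad u_{k+1}=u_k+2\sigma w(t_{k+1}).$$

Put $r_k=u_k-\sigma w(t_k)$ and $q_k=r_k\,dt_k$. Differentiation gives

$$q_{k+1}=q_k+(t_k-t_{k+1})\,du_k,\qquad du_{k+1}=du_k+\frac{2\sigma\dot w(t_{k+1})}{r_{k+1}}\,q_{k+1}.$$

We have $\sum_kk|\dot w(t_k)|\le C\delta$. So for solutions started at any step, $du_k$ stays bounded and $q_k$ grows at most linearly. For $q_0=0$ and $du_0=1$ we get $\frac12\le du_k\le2$, and hence $q_k\ge ck$.

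The second derivatives solve the same system. Its sources are quadratic in the first derivatives, with bounded coefficients. This gives the polynomial bounds.

The later collisions are obtained by inverting the maps $(t,u)\mapsto(t_k,u_k)$. Their Jacobians $r_0/r_k$ are bounded above and below, so the bounds carry over.

(b) This follows from (a), from (P), and from $\sum_kk^{2n}A(t_k)\le CA(t)$.

(c) The function $F(t,x)+4p_1x$ is a quadratic polynomial in $x$. Its coefficients are combinations of the moments $\int u^j(f^{\rm in}-p)\,du$ with $j\le2$. These moments are $O(A)$, which gives the bound on $\partial_xF$.

We claim that the moments and their first two time derivatives are $O(\gamma A)$. By (a), this is immediate for all terms except those containing $\ddot w(t_k)$. In those we substitute $\ddot w(t_k)=\partial_u[\dot w(t_k)]/\partial_ut_k$ and integrate by parts:

$$\int u^jp'(u_\infty)(\partial_tt_k)^2\,\ddot w(t_k)\,du=-\int\dot w(t_k)\,\partial_u\Big[\frac{u^jp'(u_\infty)(\partial_tt_k)^2}{\partial_ut_k}\Big]du.$$

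The sum over $k$ is $O(\gamma A)$, which proves the claim.

The moments vanish near $t=0$. Differentiate the equation for $\bar W$ twice. Each of $\bar W$, $\dot{\bar W}$, $\ddot{\bar W}$ then solves an equation $\mu\dot x=-\Gamma x+O(\gamma A)$ with $\Gamma\ge3p_1$ and zero data. ∎

### Comparison with a Poisson process

By [KT], the set $\mathcal K$ has a subset $\mathcal K_0$ with at most $e^{CTL}$ elements that is $L^{-2}$-dense in the uniform norm. We include $w=0$ in it. For $w\in\mathcal K_0$ put

$$e_0=Z-Z_w,\qquad e_1=W-w,\qquad \rho=|e_0|+|e_1|+\varepsilon.$$

Let $\tau_w$ be the first time, capped at $T$, at which one of the following inequalities fails:

$$\|e_1\|_{L^2[0,t]}\le\Lambda/L,\qquad |e_0|\le1/L,\qquad |e_1|\le L^{-1/3}.\tag{5.3}$$

Up to $\tau_w$, induction over collisions gives two facts. The collisions of any one particle are more than $\tau_0=1/(10v_{\max})$ apart. Its speed changes in total by $O(\delta+TL^{-1/3})$, and so stays in $J_1$. Moreover,

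$$|\omega_\varepsilon^+-\mathcal T\omega^-|\le C\rho.\tag{5.4}$$

Put $\tilde f=f+L^{-2}\mathbf 1_{J_3}(u)$. We say that $\psi$ has *size* $(V,B)$ if

$$|\psi|\le B\qquad\text{and}\qquad\int\langle\psi^2\tilde f(\omega^-)\rangle\,dt\le V^2$$

along every piston path that obeys (5.3) on some time interval. Both the integral and the norm in (5.3) are taken over that interval. We set $\psi=0$ for $r\notin J_2$.

**Lemma 3.** *Take any deterministic family of at most $e^H$ triples $(T,w,\psi)$. With probability at least $1-e^{-H}$, all of them satisfy*

$$\sup_{t\le\tau_w}|\mathcal M^f_t(\psi)|\lesssim\frac{\Lambda^2V}{L}+\frac{\Lambda^4B}{L^2}.$$

*Proof.* We use Freedman's inequality [F, vdG]. It states that a martingale with jumps at most $B$ and predictable variance at most $v$ exceeds $\sqrt{2vx}+Bx$ in modulus with probability at most $2e^{-x}$.

Put $s_j=j\tau_0$. Let $\mathbb Q_j$ be the following law on states at time $s_j$: the pair $(Z,W)$ is uniform in $[-\frac14,\frac14]^2$, and the gas is Poisson with intensity $N\tilde f$ on $\Omega_{s_j}$. Run the dynamics on $[s_j,s_{j+1}]$, and stop it when (5.3) fails on this window.

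No particle hits the piston twice in the window. The flights that have hit it by time $t$ are those with $s\le t-\ell_\sigma(t)/u$. This region increases with $t$ and is determined by the earlier collisions. Hence under $\mathbb Q_j$ the collisions have predictable intensity $N\tilde f(\omega^-)\,r\,dr\,dt$.

Apply Freedman's inequality with $x=5H$. Outside an event of $\mathbb Q_j$-probability $2e^{-5H}$, the increments of $\mathcal M^{\tilde f}(\psi)$ in the window are at most

$$C\big(V\sqrt{H/N}+BH/N\big).\tag{5.5}$$

Replacing $\tilde f$ by $f$ costs at most $CV/L$, by the Cauchy–Schwarz inequality.

To transfer (5.5) to the true law, define

$$S(t)=\sum_i\log\tilde f(\omega_i(t))-N\int_{\Omega_t}\tilde f.$$

The flow preserves the measure $\nu=dZ\,dW\sum_n\frac{N^n}{n!}\,d\omega_1\cdots d\omega_n$. The initial law has $\nu$-density at most $e^{CL+S(0)}$, while $\mathbb Q_j$ has $\nu$-density $4e^{S(s_j)}$ on its support. Consider the event

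$$\mathcal E_j=\{\tau_w\ge s_j,\ S(s_j)\ge S(0)-H\}.$$

By Liouville's theorem, the law of the state at time $s_j$, restricted to $\mathcal E_j$, is at most $e^{2H}\mathbb Q_j$. The failure of (5.5) is determined by that state. So $\mathcal E_j$ and this failure occur together with probability at most $2e^{-3H}$.

It remains to control $S$. Its jumps are $\psi_0=\log\tilde f(\omega_\varepsilon^+)-\log\tilde f(\omega^-)$. On $\{u\in J_3\}$ the function $\tilde f^{1/10}$ is Lipschitz and at least $L^{-1/5}$. Also $\tilde f(\omega^-)=\tilde f(\mathcal T\omega^-)$. So (5.4) yields

$$|\psi_0|\le C\rho\,\tilde f(\omega^-)^{-1/10}\le CL^{-2/15},\qquad \tilde f(\omega^-)\psi_0^2\le C\rho^2.$$

Thus $\psi_0$ has size $V\lesssim\Lambda/L$ and $B=CL^{-2/15}$. Expanding $e^{\psi_0}$ gives

$$f(\omega^-)\psi_0=f(\omega^+)-f(\omega^-)+O(\rho^2+L^{-2}).$$

The integral of $\tilde f-f$ over $\Omega_t$ is constant in time. By (2.2), the first-order terms therefore cancel:

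$$S(t)-S(0)=N\mathcal M_t^f(\psi_0)+O\Big(N\int_0^t(\rho^2+L^{-2})\Big).$$

Suppose (5.5) holds for $\psi_0$ in all windows before $s_j\le\tau_w$. Then

$$|S(s_j)-S(0)|\lesssim\Lambda^3L+\Lambda^4L^{13/15},$$

which is less than $H$. So $\mathcal E_j$ holds.

By induction on $j$, outside an event of probability $e^{-2H}$ the bound (5.5) holds for both $\psi_0$ and $\psi$ in every window up to $\tau_w$. Summing over the windows and over the family finishes the proof. ∎

All families used below have at most $e^{CL\log L}$ members.

### The fast fluctuations

**Lemma 4.** *With probability tending to one, for all $T$, all $w\in\mathcal K_0$ and all $t\le\tau_w$,*

$$\|W-\bar W\|_{L^2[0,t]}\lesssim L^{-1},\qquad |W(t)-\bar W(t)|\lesssim L^{-1/2}.$$

The first bound contains no factor of $\Lambda$, so it improves on (5.3).

*Proof.* Let $X(t)=\mathcal M_t^f(\sigma r)$ be the integrated fluctuation of the force.

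*Step 1: time scales above $\eta$.* Let $\varphi$ be continuous, piecewise linear on the grid $\eta\mathbb Z$, and supported in $[-\eta,t-\eta]$. We show that

$$\Big|\int\varphi\,dX\Big|\lesssim L^{-1}\|\varphi\|_2.\tag{5.6}$$

By linearity, it suffices to treat a $\frac12$-net of the unit sphere in each of these spaces of functions. Such a net has at most $5^{T/\eta+2}$ elements. Its members satisfy $\|\varphi\|_\infty\le C\eta^{-1/2}$ and $\|\dot\varphi\|_2\le C/\eta$.

Let $t_{(k)}$ and $r_{(k)}$ be the time and relative speed at which the flight $\mathcal T^k\omega$ reaches the guide. Put

$$\Phi(\omega)=\sum_{k\ge0}\sigma r_{(k)}\varphi(t_{(k)}).\tag{5.7}$$

Since $|e_0|\le1/L$, this function vanishes on $\Omega_t$. We estimate the three terms of (2.3) with $g=f$.

*First term.* Area preservation gives $\|\Phi\|_{L^2(\Omega_0)}\lesssim1$. Also $\|\Phi\|_\infty\lesssim L^{1/2}$. Apply Bernstein's inequality to the initial Poisson process, with exceptional probability $e^{-L\log^2L}$. It gives $\zeta^f(\Phi)\lesssim1/L$ for the whole family.

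*Second term.* By (5.7),

$$\psi=\big[\Phi(\omega_\varepsilon^+)-\Phi(\mathcal T\omega^-)\big]+\sigma\big[r\varphi-r_{(0)}\varphi(t_{(0)})\big],$$

where $t_{(0)}$ and $r_{(0)}$ refer to $\omega^-$.

The first bracket is at most $C\rho$ times the average of $|\nabla\Phi|$ over the segment from $\mathcal T\omega^-$ to $\omega_\varepsilon^+$. Fix the time and a point of this segment, and let $r$ vary. The resulting curve is within $C\rho\le CL^{-1/3}$, in the $C^1$ norm, of the curve of flights leaving the guide at that time. By Lemma 2(a), each $t_{(k)}$ is monotone along it, with derivative at least $c/2$ in modulus.

We may therefore use $t_{(k)}$ as the variable of integration. Along such curves this gives

$$\langle|\Phi|\rangle\lesssim1,\qquad\langle|\nabla\Phi|^2\rangle\lesssim\eta^{-2}.\tag{5.8}$$

In the second bracket, $|r-r_{(0)}|\le C\rho$ and the two times differ by $O(1/L)$. Its $L^2$ norm is thus at most $C\|\varphi\|_\infty\|\rho\|_2+CL^{-1}\|\dot\varphi\|_2$.

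Hence $\psi$ has size $V\lesssim\Lambda/(L\eta)$ and $B\lesssim L^{1/2}$. Lemma 3 gives

$$\mathcal M^f_t(\psi)\lesssim\frac{\Lambda^3}{L^2\eta}+\Lambda^4L^{-3/2}\lesssim\frac1L.$$

*Third term.* At a given time $s$, put $u'=r-\sigma W$. The identity $f^{\rm in}(s,u)=f^{\rm out}(s,u-2\sigma w)$ and Lemma 2(b) give

$$f(\omega^-)-f(\omega^+)=2\sigma e_1\,\partial_uf^{\rm out}(s,u')+O(e_1^2+|e_0|).$$

Replace the weight $r$ by $u'+\sigma w$. Also replace $\Phi(\omega^+)$ by the value $\Phi^{\rm out}(s,u')$ on the flight leaving the guide. By (5.8), the total error so far is

$$\lesssim\int_0^t\big(e_1^2+|e_0|+\varepsilon+\eta^{-1}|e_0e_1|\big)\lesssim1/L.$$

What remains is $\int_0^te_1\Psi\,ds$, where

$$\Psi(s)=2\sum_\sigma\sigma\int(u'+\sigma w)\,\partial_uf^{\rm out}\,\Phi^{\rm out}\,du'.$$

In the $k$th term of (5.7), change variables from $u'$ to $t_{(k)}$. Then $\varphi$ is integrated against a kernel whose $C^1$ norm is $\lesssim1$, by Lemma 2. So $|\Psi|+|\dot\Psi|\lesssim1$. Since $e_1=\dot e_0$, integration by parts gives $\int e_1\Psi\lesssim1/L$. This proves (5.6).

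*Step 2: time scales below $\eta$.* Let $\Delta_j$ be the oscillation of $X$ on $[j\eta,(j+1)\eta]\cap[0,\tau_w]$. Divide each interval $[j\eta,(j+1)\eta]$ into cells of length about $L^{-2}$. By Lemma 3, each cell contains $\lesssim\Lambda^4L$ collisions. So $X$ oscillates by $\lesssim\Lambda^4L^{-2}$ on a cell.

Next apply Lemma 3 to $\psi=\sigma r\sum_jc_j\mathbf 1_{(j\eta,\,x_j]}$. Here $x_j$ is any cell endpoint in the $j$th interval, and $(c_j)$ runs over a $\frac12$-net of the unit sphere. These functions have size $(C\sqrt\eta,C)$. We obtain

$$\Big(\sum_j\Delta_j^2\Big)^{1/2}\lesssim\frac{\Lambda^2\sqrt\eta}L+\sqrt{\frac T\eta}\,\frac{\Lambda^4}{L^2}\lesssim\frac{\Lambda^2\sqrt\eta}{L}.\tag{5.9}$$

Now let $\varphi\in H^1[0,t]$ with $\varphi(t)=0$. Let $\varphi_1$ be its interpolant on the grid, set to zero at $-\eta$ and at the nodes beyond $t-2\eta$. Then

$$\|\varphi_1\|_2\le C(\|\varphi\|_2+\eta\|\dot\varphi\|_2).$$

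Integrate by parts on each grid interval, merging the last three. This bounds $|\int(\varphi-\varphi_1)\,dX|$ by $C(\eta\sum\Delta_j^2)^{1/2}\|\dot\varphi\|_2$. Together with (5.6) and (5.9), we get

$$\Big|\int_0^t\varphi\,dX\Big|\lesssim L^{-1}\big(\|\varphi\|_2+\Lambda^2\eta\|\dot\varphi\|_2\big).\tag{5.10}$$

*Step 3: the piston equation.* By (2.1) and $|e_0|\le1/L$,

$$\mu\,dW=dX+\big(F(t,W)+O(1/L)\big)\,dt.$$

Hence $E=W-\bar W$ satisfies

$$\mu\,dE=-\Gamma E\,dt+dX+O(1/L)\,dt,\qquad 3p_1\le\Gamma\le5p_1,\qquad |E(0)|\le L^{-4}.$$

Given $h$ with $\|h\|_2=1$, solve $-\mu\dot\varphi+\Gamma\varphi=h$ with $\varphi(t)=0$. Then $\|\varphi\|_2+\mu\|\dot\varphi\|_2\le C$. By (5.10) and (5.2),

$$\int_0^thE\lesssim L^{-1}(1+\Lambda^2\eta/\mu)\lesssim L^{-1}.$$

This is the first bound.

For the second, solve the equation for $E$ and integrate by parts:

$$|E(t)|\le\frac C\mu\sup_{s\le t}e^{-c(t-s)/\mu}|X(t)-X(s)|+\frac CL.$$

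We have $|X(t)-X(s)|\le(2+\sqrt{(t-s)/\eta})(\sum\Delta_j^2)^{1/2}$. So (5.9) and (5.2) give $|E|\lesssim\Lambda^2/(L\sqrt\mu)\lesssim L^{-1/2}$. ∎

### The averaged velocity

**Lemma 5.** *With probability tending to one, for all $T$, all $w\in\mathcal K_0$ and all $t\le\tau_w$,*

$$|U(t)-U_0(t)|\le C_\theta A(t)^2+o(1)A(t),$$

*where $o(1)$ is uniform in $T$, $w$ and $t$.*

*Proof.* Use (2.3) with $g=p$, with $\varphi=\chi(t-\cdot)$, and with the function (5.7) built from a motionless guide:

$$\Phi(\sigma,s,u)=\sigma u\sum_{k\ge0}\chi\big(t-s-(k+\tfrac12)/u\big).$$

We have $|Z|\le CA\le C\delta$. So $\Phi$ vanishes on $\Omega_t$ once $\delta$ is small compared with $\theta$. We first take $t$ in a grid of mesh $L^{-3}$.

Since $\langle\sigma rp\rangle=-4p_1W$, equation (2.1) shows that the left side of (2.3) is

$$\mu\dot U+4p_1U+O(C_\theta L^{-4}).$$

With probability $1-O(1/L)$, no particle starts between $\frac12$ and $\frac12+Z(0)$. In that case $\zeta^p(\Phi)=4p_1\xi(t)+O(C_\theta L^{-4})$.

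For flights at time $t'\le t$ we have $|\nabla\Phi|\le C_\theta(1+t-t')$. Therefore

$$|\psi(t')|\le C_\theta(1+t-t')\big(A(t')+|e_1(t')|\big).$$

Write

$$\mathcal M^p_t(\psi)=\mathcal M_t^f(\psi)+\int_0^t\langle\psi\,(f-p)(\omega^-)\rangle.$$

Recall that $A\ge\delta L^{-0.93}$. By Lemma 3, the first term is

$$\lesssim\Lambda^2L^{-1}A(t)+\Lambda^4L^{-2}\big(A(t)+L^{-1/3}\big)=o(A(t)^2).$$

The second term is at most $C_\theta A(t)^2$, because $|f-p|\le CA$.

In the last term of (2.3), at time $t'$, we use

$$p(r+\sigma W)-p(r-\sigma W)=2\sigma Wp'(r)+O(W^2),$$

$$\Phi(\omega^+)=\sigma r\sum_{k\ge1}\chi(t-t'-k/r)+O\big(C_\theta(1+t-t')(|W|+|Z|)\big).$$

That term therefore equals $4p_1(K*U)(t)+O(C_\theta A(t)^2)$. Altogether,

$$\frac\mu{4p_1}\dot U+U=\xi+K*U+O(C_\theta A^2).$$

The functions $\dot U$, $U$, $\xi$ and $K*U$ have Lipschitz constants $\lesssim1$. So this equation extends from the grid to all $t\le\tau_w$.

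Subtract the equation for $U_0$ and apply Lemma 1(a,b). Since $2\alpha>\beta$, the function $e^{-\beta t}A(t)^2$ is increasing, and we get

$$|U-U_0|\le C_\theta A^2+C\mu G_0N^{-1/2}e^{\beta t}.$$

By (5.1) and (5.2), the last term is at most $CG_0\delta^{-1}L^{-\kappa/2}A(t)$. ∎

## 6. Dependence of the onset time on system size

**Proposition 6.** *Let $\theta$ be small, and let $\delta$ be small depending on $\theta$. With probability tending to one, the following holds for every integer $T$ satisfying* (5.1). *If $|U_0|\le\theta A$ on $[0,T]$, then on $[0,T]$*

$$|W|\le A+2L^{-1/3},\qquad |Z|\le A/\alpha+1/L,\qquad |U-U_0|\le C_\theta A^2+o(1)A.$$

*Proof.* Choose $w\in\mathcal K_0$ with the largest $\tau_w$. It suffices to show that $\tau_w=T$. Suppose instead that $t=\tau_w<T$. We construct a better guide.

Take $\delta$ with $C_\theta\delta\le\theta/2$. Lemma 5 gives $|U|\le2\theta A$ on $[0,t]$. By (5.3), $|\chi*w-U|\le C_\theta\Lambda/L$. Also $|w-\chi*w|\le\theta A$. Hence $|w|\le4\theta A$.

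Taylor's formula with step $\sqrt\theta$, together with $|\ddot w|\le A$, gives $|\dot w|\le9\sqrt\theta A$. By Lemma 2(c),

$$|\bar W|+|\dot{\bar W}|+|\ddot{\bar W}|\le C\sqrt\theta A\quad\text{on }[0,t].$$

Let $\chi_1$ be a fixed smooth probability density rescaled to have support in $(h/2,h)$, where $h=L^{-1/50}$. On $[0,t]$ put

$$w^*=\bar W+\chi_1*E,\qquad E=W-\bar W.$$

By Lemma 4, the $C^2$ norm of $\chi_1*E$ is $\lesssim h^{-5/2}/L=L^{-0.95}$. This is $o(A)$.

Continue $w^*$ beyond $t$ by its second-order Taylor polynomial, multiplied by a fixed cutoff vanishing after $t+1$. The result satisfies $|w^*|+|\dot w^*|+|\ddot w^*|\le C\sqrt\theta A$, and it vanishes on $[0,1/L]$. For small $\theta$ it therefore belongs to $\mathcal K$.

Since $W-w^*=E-\chi_1*E$, Lemma 4 gives, on $[0,t]$,

$$\|W-w^*\|_2\lesssim L^{-1},\qquad |Z-Z_{w^*}|\lesssim h^{1/2}L^{-1},\qquad |W-w^*|\lesssim L^{-1/2}.$$

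The element of $\mathcal K_0$ nearest to $w^*$ thus satisfies (5.3) on $[0,t]$ with strict inequalities. By right continuity of $W$, its exit time exceeds $t$. This contradicts the choice of $w$. ∎

*Proof of Theorem 1.* (a) Take $\beta=(1+\kappa/10)\lambda$. Let $T$ be the largest integer with $C_1a(T)\le\theta\delta/2$, in the notation of Lemma 1(c). Then

$$T=\frac3{2\lambda}\log L-\frac{m-1}\lambda\log\log L+O_P(1).$$

So (5.1) holds with probability tending to one.

Since $\alpha<\lambda$, we have $|U_0|\le\theta A/2+1/L\le\theta A$ on $[0,T]$. Proposition 6 applies to this random $T$, because it holds for all $T$ at once.

It shows that $|W|$ and $|Z|$ stay below $W_c$ for $t\le T-C'$, where $C'$ does not depend on $L$. It also shows, with Lemma 1(c), that

$$\sup_{[T-1,T]}|U|\ge c_2\theta\delta-C_\theta\delta^2-o(1),$$

where $c_2>0$ does not depend on $\delta$. Fix $\delta$ so small that the right side is eventually at least $c_2\theta\delta/2$.

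For $t\ge\theta$ we have $U=\chi*W=\dot\chi*Z$. So both $|W|$ and $|Z|$ reach a fixed value $W_0>0$ by time $T$. Hence $T-C'\le\tau_c\le T$.

(b) Take any $\beta>0$ and $T=\lfloor\beta^{-1}\log L\rfloor$. By Lemma 1(b),

$$|U_0(t)|\le G_0L^{-1/2}e^{\beta(t-T)}\le\theta A(t)$$

with probability tending to one. Proposition 6, with $\delta$ small compared with $W_c$, gives $\tau_c>T$. Since $\beta$ is arbitrary, the claim follows. ∎

## 7. Approach to equilibrium

*Proof of Theorem 2.* With probability tending to one, the numbers of particles in the two chambers lie in $[c'N,CN]$, and the energy is at most $CN$. These quantities are conserved. On this event the initial law has density at most $C^N$ with respect to the invariant measure $\nu$ of Section 5.

A ball of radius $C\sqrt N$ in dimension of order $N$ has volume at most $C^N$. So the states of this kind in which one chamber is shorter than $3c$ have $\nu$-measure at most $C^N(3c)^{c'N}$. For small $c$, it follows that at any fixed time such a state has probability at most $e^{-N}$.

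The energy bound gives $|W|\le C\sqrt N$. A union bound over polynomially many times now shows that both chambers remain longer than $2c$ for all $t\le L^3$.

Take $c<v_{\min}$. A particle with speed less than $c/t$ at time $t\ge1$ acquired that speed in a collision with the piston. That collision took place at distance more than $2c$ from both end walls. The particle has since moved less than $c$. ∎

In thermal equilibrium, the region described in Theorem 2 holds of order $N/t$ particles. So the joint distribution of positions and velocities is distinguishable from equilibrium at all microscopic times $o(L^4)$. This includes the relaxation time $L^{7/2}$ estimated in [CL]. There is no contradiction with that estimate, which concerns a Kolmogorov–Smirnov statistic of the velocities alone.

## 8. Remarks

1. Integration by parts gives $D(z)=\int_0^\infty p\,\partial_v[v^2\coth(z/2v)]\,dv$. This is positive for real $z>0$, so every growing mode is oscillatory.

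2. For the density of [CL], the indicator of $\frac12\le|v|\le1$, one has $D(z)=\coth\frac z2-\frac14\coth z$. This vanishes when $e^z=-(4+\sqrt7)/3\approx-2.215$, as found in [CCL]. Consider densities satisfying (P), supported in $\frac14\le|v|\le2$, and close to this one in $L^1$. By Remark 1 and Hurwitz's theorem, they all have $\lambda>\log2.2$. Theorem 1(a) therefore applies to them.

3. A double-peaked density can be stable. Let $p_0(v)=\exp(-1/(1-v^2))$ for $|v|<1$, and zero otherwise. Let $p=p_0(v)q(v/\epsilon)^{10}$, where $q$ is smooth and even, $0\le q\le1$, and $q$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

   By Poisson summation, the kernel $K$ for $p_0$ converges rapidly to a negative constant. So the function $D_0$ for $p_0$ is the sum of $C/z$, with $C>0$, and a function continuous on $\operatorname{Re}z\ge0$ that tends to $2p_1$ at infinity. Since $p_0'\le0$, we have $\operatorname{Re}D_0>0$ in the open half-plane. On the boundary, for real $y\ne0$,
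   $$\operatorname{Re}D_0(iy)=-\frac{2\pi}{|y|}\sum_{k\ge1}v_k^4\,p_0'(v_k)>0,\qquad v_k=\frac{|y|}{2\pi k}.$$
   Hence $|D_0|\ge c(1+1/|z|)$. Rescaling the kernel of $p-p_0$ gives $|D-D_0|\le C\epsilon^2(1+1/|z|)$. So $\lambda=0$ for small $\epsilon$.

4. Only $N$ and $M$ enter the dynamics in macroscopic units. Theorem 1, with $L$ replaced by $N^{1/3}$, therefore also covers a piston of area $L^2$ and mass $2L^2$. The box must then be shorter than $L$ by a sufficiently large power of $\log L$.

## 9. Discussion

The heuristic argument of [CL] starts from velocity fluctuations of size $1/L$ and lets them grow like $R^t$, which gives $\tau_c\approx\log L/\log R$. Our proof shows that, in the smooth case, the fast fluctuations are not what grows. The instability is seeded by the projection of the initial noise on finitely many modes, and that projection has size $L^{-3/2}$. This is the origin of the factor $3/2$ in Theorem 1.

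Matching the two formulas gives $R=e^{2\lambda/3}$ rather than $R=e^\lambda$. With $e^\lambda=(4+\sqrt7)/3$ this is $R\approx1.70$, close to the value $1.6$ fitted in [CL]. The comparison is only formal, since that simulation lies outside our hypotheses.

The extra factor $(\log L)^{a_0}$ in the mass is needed in Lemma 4, through (5.2). Its meaning is as follows. A thermal fluctuation $M^{-1/2}$ of the piston velocity shifts a particle's next arrival time by about $M^{-1/2}$. We need this shift to be small compared with the piston's response time $\mu\sim M/N$. That requires $M\gg N^{2/3}$, and the choice $M=bL^2$ with constant $b$ is exactly the borderline.

Three problems remain open here: the sharp onset law for general densities on that borderline, the case of densities with jumps, and the time needed for the velocity distribution to become Maxwellian.
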